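# Quantum simulation of unbounded extra dimensions with on-site interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a two-component Fermi gas in a $D$-dimensional harmonic trap can simulate the Hubbard model on an infinite lattice of twice that dimension. The sites are wave packets in phase space, and a pulsed standing wave supplies the hopping. A narrow molecular resonance makes the interaction on-site in every direction. Within the two-channel model, we prove an error bound for local observables that is independent of the number of atoms and polynomial in time. A planar trap thus hosts a four-dimensional Hubbard model, with no internal states besides the spin.

*Introduction.* Physics beyond three spatial dimensions has become a laboratory subject. Boada, Celi, Latorre and Lewenstein proposed to treat $N$ internal states of an atom as $N$ layers of an extra dimension [1], an idea that led to synthetic Hall ribbons [2] and to a four-dimensional quantum Hall system [3]. For interacting atoms it meets two obstacles. Each layer costs one internal state, and atoms in distant layers still collide. Ref. [1] suppresses these collisions by displacing the layers, which leaves room for four or five of them.

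Several remedies have been explored since. Pulsed Feshbach resonances give on-site interactions, with one resonance per layer and a strength reduced by $1/N$ [4]. Field gradients [5] and exchange effects in momentum lattices [6] also shorten the range, and there are separate proposals for photons [7]. Motional states allow longer dimensions. Along a ladder of trap levels, however, the interactions are long-ranged and nonuniform [8]. Time-space crystals multiply the dimension, with a finite number of sites in each new direction [9]. A kicked oscillator carries an infinite lattice of coherent states [10], but contact collisions produce a Coulomb-like interaction on it [11].

Here we remove both obstacles together. The one-body lattice is that of Refs. [10,11]. What is new is the use of a resonance to localize the interaction in phase space, and a proof that the resulting many-body simulation is accurate uniformly in the size of the system.

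*General strategy.* A harmonic trap rotates phase space rigidly, so in the corotating frame wave packets stand still and can serve as sites. Atoms on distant sites may still meet, but only at high relative energy. An interaction that is resonant only at the lowest relative energy therefore acts only when both positions and momenta agree.

We set $\hbar$ and the oscillator length to one, and write $h=(x^2+p^2-D)/2$, with Gaussian ground state $\varphi_0$. For two atoms, $X=(x_1+x_2)/\sqrt2$ and $r=(x_1-x_2)/\sqrt2$ are again unit oscillators. The standard two-channel coupling to a bosonic molecule [12] is

$$V[\varphi]=\int dX\,dr\;\varphi^*(r)\,b^\dagger(X)\,\psi_\downarrow\!\big(\tfrac{X-r}{\sqrt2}\big)\psi_\uparrow\!\big(\tfrac{X+r}{\sqrt2}\big)+\mathrm{H.c.}\tag{1}$$

The form factor $\varphi$ is any Schwartz function with $\langle\varphi_0|\varphi\rangle=1$. The simulator is

$$H_{\rm lab}=\sum_{\rm atoms}\big[\omega h+f(t)v(x)\big]+\sum_{\rm mol.}\big[\omega h+\Delta+\beta f(t)v(X/\sqrt2)\big]+gV[\varphi].\tag{2}$$

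Here $v(x)=-4J\sum_{j=1}^D\cos(a_jx_j)$, and $\beta$ is any real polarizability ratio. The pulse train $f\ge0$ has period $\pi/2\omega$ and mean one. It vanishes unless $\omega t$ is within $\theta$ of a multiple of $\pi/2$. We take $a\le a_j\le a+1$, define $U=-g^2/\Delta$, and choose the energy unit so that $|J|,|U|\le1$.

For $n\in\mathbb Z^{2D}$, consider the coherent states

$$\chi_n=\prod_{j=1}^D e^{ia_jn_{D+j}x_j}e^{-ia_jn_jp_j}\varphi_0,$$

centered at phase-space points $z_n$. Their Gram matrix obeys $|G_{mn}|=e^{-|z_m-z_n|^2/4}$. For large $a$ we have $\sum_{m\ne n}|G_{mn}|e^{|z_m-z_n|}\le1/2$, so the binomial series for $G^{-1/2}$ converges in this weighted norm. Our sites are the orthonormal modes $w_n=\sum_m\chi_m(G^{-1/2})_{mn}$, with Fock operators $d_{n\sigma}$.

With $u_j$ the unit vectors, one has

$$e^{ia_jx_j}\chi_n=\chi_{n+u_{D+j}},\qquad e^{-ia_jp_j}\chi_n=e^{-ia_j^2n_{D+j}}\chi_{n+u_j}.$$

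These maps are unitary, so their action on the labels commutes with $G$. The same relations then hold for $w_n$. Hence

$$K=-2J\sum_{\rm atoms}\sum_{j=1}^D(\cos a_jx_j+\cos a_jp_j)$$

preserves the span of the $w_n$, and acts there exactly as the hopping term of

$$H_{\rm Hub}=-J\sum_{n,\sigma}\sum_{j=1}^D\Big(e^{-ia_j^2n_{D+j}}d^\dagger_{n+u_j,\sigma}d_{n\sigma}+d^\dagger_{n+u_{D+j},\sigma}d_{n\sigma}+\mathrm{H.c.}\Big)+U\sum_n\hat n_{n\uparrow}\hat n_{n\downarrow}.\tag{3}$$

The flux $a_j^2$ mod $2\pi$ can take any value, including zero. The sign of $U$ is set by the detuning $\Delta$.

**Theorem.** *There are constants $a_0,C,\kappa$, depending only on $D,\varphi,\beta$, with the following property. Let $\Psi_0$ be any state of finitely many atoms in the modes $w_n$, with no molecules. Let $O$ be a number-conserving observable with $\|O\|\le1$, supported on the sites $|n-n_0|\le\rho$. Put $L=a+\rho+T$, and suppose that $a\ge a_0$, $|\Delta|\ge1$ and $\omega\ge CL^\kappa\Delta^2$. Then, for $0\le t\le T$,*

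$$\big|\langle O\rangle_t-\langle O\rangle_t^{\rm Hub}\big|\le CL^\kappa\Big[\frac1{|\Delta|}+e^{-a^2/8}+\theta(1+|n_0|)\Big].\tag{4}$$

*Here $\langle O\rangle_t$ is computed with Eq. (2) in the corotating frame, and $\langle O\rangle_t^{\rm Hub}$ with Eq. (3).*

The two frames coincide after each trap period. An accuracy $\epsilon$ is reached with $a^2\sim\log[(2+\rho+T)/\epsilon]$, $|\Delta|\sim\epsilon^{-1}$ and $\omega\sim\epsilon^{-2}$, up to powers of $L$. None of these depends on the size of the sample. Only the pulse length depends on where the observable sits. In the limit of instantaneous kicks, the bound is uniform over the whole lattice.

The proof occupies the next five sections. Size-independent bounds for Floquet and Schrieffer–Wolff mappings are known for bounded lattice Hamiltonians [13]. We must also control continuum motion and an unbounded molecular field.

*Localized modes.* From now on $A\lesssim B$ means $A\le CL^\kappa B$. The positive constants $C,c,\kappa$ may change from line to line. We write $\gamma=|\Delta|^{1/2}$, so that $|g|\le\gamma$ and $|g/\Delta|\le1/\gamma$.

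In the corotating frame the Hamiltonian is

$$H(t)=\Delta N_b+gV[\varphi_t]+K_{\rm at}(t)+K_{\rm mol}(t),\qquad\varphi_t=e^{i\omega th}\varphi.$$

Here $N_b$ counts molecules, and the last two terms are the kicks with $x$ replaced by $x\cos\omega t+p\sin\omega t$. This operator conserves $N_{\rm at}+2N_b$ and is bounded in each sector. The mean of $\varphi_t$ over a trap period is $\varphi_0$, so the mean Hamiltonian is

$$\bar H=\Delta N_b+gV+\bar K_{\rm at}+\bar K_{\rm mol},\qquad V\equiv V[\varphi_0].$$

In the limit $\theta\to0$, $\bar K_{\rm at}$ becomes $K$.

Following Ref. [14], we describe locality with a frame. Daubechies, Jaffard and Journé constructed a function $\eta$ that decays exponentially together with its Fourier transform, and whose translates $\eta_\zeta$ on a phase-space lattice $\Gamma$ satisfy $\sum_\zeta|\eta_\zeta\rangle\langle\eta_\zeta|=1$ [15]. For $D>1$ we take tensor products.

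The frame coefficients embed $L^2(\mathbb R^D)$ isometrically in $\ell^2(\Gamma)$. We adjoin the orthogonal complement as empty spectator modes. The atoms are then canonical lattice fermions $c_{\zeta\sigma}$. The molecules are canonical lattice bosons $b_y$, where $y\in\Gamma/\sqrt2$ labels $\eta_{\sqrt2y}(X)$. In these terms,

$$V[\varphi]=\sum_yb_y^\dagger A_y[\varphi]+\mathrm{H.c.},\qquad A_y[\varphi]=\sum_{\zeta,\zeta'}\langle\eta_{\sqrt2y}\otimes\varphi|\eta_\zeta\otimes\eta_{\zeta'}\rangle\,c_{\zeta'\downarrow}c_{\zeta\uparrow}.$$

The overlap of two Schwartz functions decays faster than any power of their relative displacement in phase space. The decay is exponential if both functions and their Fourier transforms decay exponentially. For large $a_0$, this gives three estimates.

(i) The coefficients of $A_y[\varphi_t]$ decay faster than any power of the diameter of $\{y,\zeta,\zeta'\}$, uniformly in $t$. Those of $A_y\equiv A_y[\varphi_0]$ decay exponentially.

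(ii) The operators $K$, $\bar K_{\rm at}$ and $\bar K_{\rm mol}$ are combinations of displacements of length at most $a+1$. Their kernels obey $\sum_{\zeta'}|k_{\zeta\zeta'}|e^{|\zeta-\zeta'|/a}\le C$. For the instantaneous kicks, the bound is $Cf(t)$.

(iii) $|\langle\eta_\zeta|w_n\rangle|\le Ce^{-c|\zeta-z_n|}$.

The operator $P=\sum_yA_y^\dagger A_y$ is the sum, over $\uparrow\downarrow$ pairs, of the projector $\pi_0$ onto the relative ground state. We shall first compare the simulator with

$$H_P=K+UP.$$

The interaction $P$ is a phase-space version of Haldane's pseudopotential, which a resonance also produces in a rotating gas [16].

To keep track of commutators, we call $Q=\sum_\alpha F_\alpha\mu_\alpha$ *local* if each $F_\alpha$ is a bounded even fermionic operator, each $\mu_\alpha$ is a normal-ordered product of molecular operators, and both are supported within a distance $r_\alpha$ of a fixed center. The *degree* of a term is the number of factors in $\mu_\alpha$. We say that $Q$ has *size* $\varsigma$ if

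$$\sum_\alpha(1+r_\alpha)^q\|F_\alpha\|\lesssim\varsigma\quad\text{for each }q.$$

The constants may depend on $q$, and only finitely many values of $q$ are used.

An extensive sum of monomials has size $\varsigma$ if the same bound holds for the monomials containing any given site, with $r_\alpha$ their diameters. Thus $V[\varphi_t]$, $P$, $K$ and $N_b$ have size one.

The commutator of an extensive operator with a local one is local, and their sizes multiply. Indeed, only monomials that meet the support of a term contribute, and that support contains at most $C(1+r_\alpha)^{2D}$ sites. Commuting with an operator linear in $b,b^\dagger$ changes the degree by $\pm1$. Commuting with $P$ or with a one-body operator preserves it.

*Light cone.* We first show that $O(\tau)=e^{iH_P\tau}Oe^{-iH_P\tau}$ has size one for $0\le\tau\le T$, by a Lieb–Robinson argument [17]. Let $\nu_\zeta(\tau)$ be the largest norm of $[c,O(\tau)]$, where $c$ is a creation or annihilation operator at $\zeta$. The Jacobi identity gives

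$$\partial_\tau[c,O(\tau)]=i[H_P,[c,O(\tau)]]+i[[c,H_P],O(\tau)].$$

The first term preserves the norm. In the second, $[c,H_P]$ is a sum of linear and cubic monomials. By (i) and (ii),

$$\nu_\zeta(\tau)\le\nu_\zeta(0)+\int_0^\tau ds\sum_{\zeta'}\Lambda_{\zeta\zeta'}\nu_{\zeta'}(s),\qquad\sum_{\zeta'}\Lambda_{\zeta\zeta'}e^{|\zeta-\zeta'|/a}\le C,$$

with $\Lambda_{\zeta\zeta'}\ge0$. Iterating, and using (iii) for $\nu_\zeta(0)$, we obtain

$$\nu_\zeta(\tau)\le Ce^{C(\rho+T)-|\zeta-z_{n_0}|/a}.$$

Averaging an even operator over conjugation by a Majorana operator removes its dependence on that operator. Doing so at all sites farther than $r$ from $z_{n_0}$ changes $O(\tau)$ by at most $C\sum_{|\zeta-z_{n_0}|>r}\nu_\zeta(\tau)$. We now write $O(\tau)$ as a telescoping sum of these approximations, starting at $r=CaL$. This shows that it has size one and degree zero. The same then holds for its time derivatives.

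*Fast oscillations.* Let $\Psi_s$ be the state of the simulator, and define

$$m=\sup_{y,\;s\le T}\|b_y\Psi_s\|,\qquad M=1+\gamma m.$$

Both are finite, since the number of atoms is finite. We shall use the weights $\lambda_y=e^{-|y-y_0|/\ell}$, with $\ell=a(1+T)$. Their sum is at most $C\ell^{2D}$. Convexity of $\sinh$ on the positive axis gives

$$|\lambda_y-\lambda_{y'}|\le\frac{\sqrt{\lambda_y\lambda_{y'}}}{1+T}\,e^{|y-y'|/a},\tag{5}$$

and the same inequality holds for $1/\lambda_y$.

Let $\xi_s$ solve the one-molecule Schrödinger equation at $g=0$, with $\xi_t$ concentrated on the site $y_0$. By (ii) and Eq. (5), the logarithmic derivative of $\sum_y|\xi_s(y)|^2/\lambda_y$ is bounded in modulus by $Cf(s)/(1+T)$. This sum therefore stays below $C$, and the Cauchy–Schwarz inequality gives $\|\xi_s\|_1\lesssim1$.

Take two such solutions, and put $b(\xi)=\sum_y\xi^*(y)b_y$ and $A(\xi)=\sum_y\xi^*(y)A_y[\varphi_s]$. Then

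$$(i\partial_s-H)\,b(\xi_s)b(\xi'_s)\Psi_s=g\big[A(\xi_s)b(\xi'_s)+A(\xi'_s)b(\xi_s)\big]\Psi_s.$$

There are no molecules at $s=0$, so integration yields $\|b_yb_{y'}\Psi_t\|\lesssim\gamma m$. By the canonical commutation relations, any product of at most two molecular operators, applied to $\Psi_t$, has norm $\lesssim M$.

Consider now a term $F\mu$ with $\|F\|\le1$. If its degree is 1, 2 or 3, we let one annihilator act on the ket, or one creator on the bra, which gives a factor $m\le M/\gamma$. If its degree is 4, we split it into two pairs. Thus

$$|\langle F\mu\rangle|\lesssim\begin{cases}M^2/\gamma,&\text{degree }1,2,3,\\ M^2,&\text{degree }0,4.\end{cases}\tag{6}$$

We can now remove the oscillations. The periodic operator $Y(t)=\int_0^t(H-\bar H)\,ds$ has size $\gamma/\omega$. Let $Q(s)$ and $\dot Q(s)$ have size one and degree at most two. Then

$$\frac d{ds}\big\langle Q-i[Y,Q]\big\rangle=\big\langle\dot Q+i[\bar H,Q]\big\rangle+\big\langle[H,[Y,Q]]-i[Y,\dot Q]\big\rangle.$$

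The operator $[Y,Q]$ has size $\gamma/\omega$ and degree at most three. Its commutator with $\Delta N_b$ has size $\gamma^3/\omega$ and no part of degree zero. Its commutator with $gV[\varphi_s]$ has size $\gamma^2/\omega$ and degree at most four. The remaining terms have size $(1+f)\gamma/\omega$. Equation (6) therefore gives

$$\Big|\langle Q(t)\rangle_t-\langle Q(0)\rangle_0-\int_0^t\big\langle\dot Q+i[\bar H,Q]\big\rangle_s\,ds\Big|\lesssim\frac{\gamma^2M^2}\omega.\tag{7}$$

*Dressed molecules.* We next show that molecules stay rare everywhere. The dressed operator $B_y=b_y+(g/\Delta)A_y$ satisfies

$$[B_y,\bar H]=\Delta B_y+\sum_{y'}\mathcal M_{yy'}B_{y'}+E_y,$$

where $\bar k$ is the kernel of $\bar K_{\rm mol}$ and

$$\mathcal M_{yy'}=\bar k_{yy'}-U[A_y,A_{y'}^\dagger],\qquad E_y=\frac g\Delta\Big([A_y,\bar K_{\rm at}]-\sum_{y'}\mathcal M_{yy'}A_{y'}\Big).$$

Note that $\mathcal M_{yy'}^\dagger=\mathcal M_{y'y}$. By (i) and (ii), $\sum_{y'}\|\mathcal M_{yy'}\|e^{|y-y'|/a}\le C$ and $\|E_y\|\le C/\gamma$.

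For $Q=\sum_y\lambda_yB_y^\dagger B_y$, which has size one about $y_0$, the large detuning drops out:

$$i[\bar H,Q]=i\sum_{y,y'}(\lambda_{y'}-\lambda_y)B_y^\dagger\mathcal M_{yy'}B_{y'}+i\sum_y\lambda_y(E_y^\dagger B_y-B_y^\dagger E_y).$$

Equation (5) and the Cauchy–Schwarz inequality give

$$\langle i[\bar H,Q]\rangle\le\frac C{1+T}\langle Q\rangle+\frac{C(1+T)\ell^{2D}}{\gamma^2}.$$

Initially $\langle Q\rangle\lesssim\gamma^{-2}$. The growth rate above is $C/(1+T)$, so Gronwall's inequality applied to Eq. (7) costs only a constant factor. Hence

$$\langle Q\rangle_t\lesssim\gamma^{-2}+\gamma^2M^2/\omega.$$

Moreover, $\|b_{y_0}\Psi_t\|\le\langle Q\rangle_t^{1/2}+C/\gamma$, and $y_0$ is arbitrary. It follows that $M^2\lesssim1+\gamma^4M^2/\omega$. The hypothesis $\omega\ge CL^\kappa\Delta^2$ lets us absorb the last term, and we conclude that

$$M\lesssim1,\qquad m\lesssim1/\gamma.\tag{8}$$

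In particular, the error in Eq. (7) is $\lesssim\gamma^{-2}$.

*On-site interaction.* We now eliminate the molecules. Fix $t$ and set $O_s=O(t-s)$. The operator $S=\sum_y(b_y^\dagger A_y-A_y^\dagger b_y)$ obeys $[N_b,S]=V$. Normal ordering gives

$$U[V,[S,O_s]]=U[P,O_s]+R_++R_0+R_-.$$

The first term collects the contractions, which sum to $U\sum_y(A_y^\dagger[A_y,O_s]+[A_y^\dagger,O_s]A_y)$. The other three have size one and contain $b^\dagger b^\dagger$, $b^\dagger b$ and $bb$, respectively. We apply Eq. (7) to

$$Q(s)=O_s-\frac g\Delta[S,O_s]-\frac{R_+-R_-}{2\Delta}.$$

In $\dot Q+i[\bar H,Q]$, the terms $g[V,O_s]$, $U[P,O_s]$ and $R_\pm$ cancel. What remains is

$$\dot Q+i[\bar H,Q]=i[\bar K_{\rm at}-K,O_s]+iR_0+R'+R''.$$

Here $R'$ has size $1/\gamma$ and degrees one and three, while $R''$ has size $1/\gamma^2$ and degree two. By Eqs. (6) and (8), the expectations of $R'$, $R''$ and $Q-O_s$ are $\lesssim\gamma^{-2}$. Also $|\langle R_0\rangle|\lesssim m^2\lesssim\gamma^{-2}$.

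To bound the first term, differentiate the kernel of $e^{ia_j(x_j\cos\vartheta+p_j\sin\vartheta)}$ with respect to $\vartheta$. The derivative inserts an operator linear in $x_j,p_j$. The coefficients of $\bar K_{\rm at}-K$ at $\zeta$ are therefore bounded by $\theta(1+|\zeta|)$ times those of an operator of size one. Its commutator with $O_s$ thus has size $\theta(1+|n_0|)$. Altogether,

$$\big|\langle O\rangle_t-\langle\Psi_0|O(t)|\Psi_0\rangle\big|\lesssim\frac1{|\Delta|}+\theta(1+|n_0|).\tag{9}$$

It remains to compare $H_P$ with $H_{\rm Hub}$. Let $\Pi$ project two atoms onto the span of the $w_n\otimes w_{n'}$, and let $\pi_H=\sum_n|w_n\otimes w_n\rangle\langle w_n\otimes w_n|$.

The relative coordinate of $\chi_n\otimes\chi_{n-k}$ is in a coherent state centered at $z_k/\sqrt2$. Hence $\pi_0$ leaves this vector unchanged for $k=0$. For $k\ne0$, it gives $e^{-|z_k|^2/8}$ times a normalized coherent state. At fixed $k$ these states lie on a lattice of spacing at least $a$, so their Gram matrix has norm at most $3/2$. Summing over $k\ne0$ and using $\|G^{-1/2}-1\|\le Ce^{-a^2/4}$, we find

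$$\|(\pi_0-\pi_H)\Pi\|\le Ce^{-a^2/8}.$$

The Hermitian operator

$$\delta=(\pi_0-\pi_H)-(1-\Pi)(\pi_0-\pi_H)(1-\Pi)$$

agrees with $\pi_0-\pi_H$ on the range of $\Pi$, and has norm at most $Ce^{-a^2/8}$. By (i) and (iii), its frame matrix elements also decay exponentially in the diameter of the four sites involved. Using the smaller of these two bounds for each element, we see that the second quantization $W$ of $\delta$ has size $e^{-a^2/8}$.

The state $\Phi_s=e^{-iH_{\rm Hub}s}\Psi_0$ never leaves the modes $w_n$. Therefore $H_P\Phi_s=(H_{\rm Hub}+UW)\Phi_s$, and

$$\Big|\frac d{ds}\langle\Phi_s|O_s|\Phi_s\rangle\Big|\le|U|\,\|[W,O_s]\|\lesssim e^{-a^2/8}.$$

Integrating from $0$ to $t$ and adding Eq. (9) proves Eq. (4). ∎

*Single-particle observables.* At zero flux, the return probability of one atom in Eq. (3) is $|\mathcal J_0(2Jt)|^{4D}$, with $\mathcal J_0$ the Bessel function. Its envelope decays as $t^{-2D}$, whereas a $D$-dimensional lattice with finitely many layers eventually shows $t^{-D}$. With $D=2$ and suitable fluxes, the hopping term is that of the four-dimensional quantum Hall model [18]. The theorem supplies this model with a Hubbard interaction.

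*A many-body observable: doublon formation.* Prepare a Néel state on a large block. To second order in $J$, each of the $4D$ neighbors of an interior site sends an atom to it with probability $4(J/U)^2\sin^2(Ut/2)$. At fixed $U$ and $t$, Eq. (3) therefore gives

$$\langle\hat n_\uparrow\hat n_\downarrow\rangle_t=16D\,\frac{J^2}{U^2}\sin^2\frac{Ut}2+O(J^4).$$

The frequency measures the interaction and the amplitude measures the dimension. Equation (4) applies with $\rho=0$, and phase-space microscopes [19] offer a possible readout.

Moderate spacings already give a very short range. Atoms in neighboring coherent states interact with relative strength at most $e^{-a^2/4}$, which is about $2\times10^{-3}$ for $a^2=8\pi$. In terms of the recoil energy of the standing wave, this choice corresponds to $\hbar\omega=E_R/\pi$.

*Conclusions.* A kicked trap and one narrow resonance provide $D$ extra dimensions of unlimited length, with on-site interactions of either sign. The error in local observables does not grow with the number of atoms.

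The theorem concerns fermions evolving for a finite time under Eq. (2), and it takes state preparation as given. That model assumes a harmonic trap with the same frequency for atoms and molecules, stable molecules, and background scattering tuned to zero. A residual background would restore a Coulomb-like tail [11]. The constants depend on the form factor, and we do not claim uniformity in the zero-range limit. Extending the bound to that limit, and to bosonic atoms, remains open.
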